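# The domain of quark-hadron duality for relativistic, confined fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine where quark-hadron duality holds for a Dirac quark bound by a linear scalar potential. The ratio of the exact response to the plane wave impulse approximation (PWIA) is obtained in closed form at large momentum transfer q, uniformly over the whole spacelike region 0 ≤ ν ≤ q. It tends to 1 at fixed y, to an explicit rational function at fixed ν/q, and to 4 for highly excited resonances with ν ≪ q. We also obtain the polarization asymmetry and the leading 1/q difference between the two responses. With a color Coulomb potential, the confined quark is dual at fixed ν/q > 0 to an unconfined, Coulomb-distorted quark, while its resonances exceed the PWIA by a power of q.

## I. Introduction

Bloom and Gilman observed that nucleon resonances follow the deep inelastic scaling curve on average [1]. A main application of this duality is the extraction of large-x structure functions and asymmetries from resonance data [2]. It requires duality to hold at fixed final-state mass and large momentum transfer, which is a different limit from the Bjorken limit.

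Models of duality are based either on symmetry relations in the quark model [3] or on a relativistic wave equation [4–8]. For spinless quarks in an oscillator well, the scaling curves with and without final state interactions (FSI) coincide [4]. Other relativistic Hamiltonians give different curves [5].

Jeschonnek and Van Orden introduced the Dirac model studied here [6], and later applied it to spin observables [7]. They reproduced duality qualitatively for q ≤ 10 GeV and conjectured that FSI and PWIA converge at the same rate. Van Orden, Jeschonnek and Tjon reached 30 GeV with WKB wave functions for a massless quark [8]. Their extrapolation indicated equal scaling curves for the linear potential and different ones once a Coulomb term is added. These results are numerical and concern the quasi-free peak. In a light-front model, Sheckler and Miller found that duality fails at fixed resonance mass [9].

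In this paper, we solve the problem analytically for the linear potential at all spacelike kinematics. It is well known that high-momentum tails and form factors are fixed by the wave functions at the singularity of the potential [10]. The closest analog of our result is the crossover between the impulse approximation and the short-distance expansion in cold gases, described by Hofmann and Zwerger [11]. What is new here is the exact ratio for a confined Dirac quark, with a proof that is uniform from the resonances to the scaling region.

Sections II and III introduce the model and the PWIA. Section IV contains the main result, Sec. V treats the onset of scaling, and Sec. VI treats the Coulomb potentials.

## II. The Model

The Hamiltonian of Ref. [6] is

$$H=\boldsymbol\alpha\cdot\mathbf p+\beta S+V,\qquad S=m+br,\qquad m,b>0 .$$

Either V = 0, or V = −v(r)/r with a = v(0) ∈ (0, 1/2). Here v is bounded with all its derivatives and is analytic at r = 0. This covers the static and running potentials of Ref. [6].

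We use standard properties of such operators [12]. H is self-adjoint with discrete spectrum. Its eigenfunctions have Frobenius expansions at the origin and, with their derivatives, decay faster than any exponential. The ground state Ψ₀ is the lowest positive-energy S₁/₂ state, with energy E₀ and spin along **q** = q**e**₃.

With E = ν + E₀, the smeared response to a vertex O is

$$R_O=\sum_{E_f>0}|\langle\Psi_f|\Phi\rangle|^2g(E_f-E),\qquad \Phi=e^{iqx_3}O\Psi_0,\qquad g(\lambda)=\frac{e^{-\lambda^2/\epsilon^2}}{\sqrt\pi\,\epsilon}.$$

The width ε > 0 is arbitrary but fixed. The longitudinal response R_L has O = 1, and the transverse response R_T is summed over O = α₁, α₂. Equivalently,

$$R_O=\|f(H-E)\Phi\|^2,\qquad f(\lambda)=g(\lambda)^{1/2}\vartheta(\lambda+E).$$

The smooth function ϑ vanishes for negative arguments and equals 1 on the positive spectra of H and of α·**p** + βm. The functions f form a bounded set in Schwartz space.

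We use the variables

$$u=q-E,\qquad \zeta=\frac{q-\nu}{q+\nu}.$$

In the scaling limit u = −y + O(1/q), where y is the variable of Ref. [6]. Large u is the analog of large x.

Throughout, ⟨t⟩ = (1+t²)^{1/2}, α_r = α·**x**/r, P₊ = (1+α₃)/2 and $\int_p=\int d^3p/(2\pi)^3$. The symbols ≲ and ≍ allow constants independent of q and ν. The smooth cutoff χ(t) equals 1 for t ≤ 1/4 and vanishes for t ≥ 1/2.

## III. The Plane Wave Impulse Approximation

The PWIA replaces H by α·**p** + βm in the final state:

$$R^0_O=\int_p g(E_p-E)\,|\Lambda_m(\mathbf p)\,O\hat\Psi_0(\mathbf p-\mathbf q)|^2 .$$

Here Λ_m is the free positive-energy projector and $\hat\Psi(\mathbf k)=\int e^{-i\mathbf k\cdot\mathbf x}\Psi\,d^3x$. We always compare with R⁰ at the same q and ν, so kinematic corrections are included. Uniformly for bounded u, R⁰ tends to the positive scaling function $\int_k g(k_3+u)|P_+O\hat\Psi_0(\mathbf k)|^2$.

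High-momentum tails follow term by term from the expansion at the origin and the transform

$$\widehat{r^\lambda}=-4\pi\Gamma(\lambda+2)\sin(\pi\lambda/2)\,k^{-\lambda-3}.\tag{1}$$

For V = 0, put ψ = Ψ₀(0), which is nonzero and satisfies βψ = ψ. The Dirac equation shows that the first non-polynomial term of Ψ₀ is −(ib/4) r α·**x** ψ. Hence

$$\hat\Psi_0(\mathbf k)=8\pi b\,\frac{\boldsymbol\alpha\cdot\mathbf k}{k^6}\,\psi+O(k^{-6}).\tag{2}$$

When both u and E are large, this gives

$$R_L^0\simeq\tfrac12R^0_T\simeq b^2|\psi|^2\,\frac Eq\left[u^{-8}-(q+E)^{-8}\right].$$

For bounded E it gives R⁰ ≍ q⁻¹⁰. In all cases, for large q,

$$R^0_{L,T}\asymp M(u)^2,\qquad M(d)=\min(\langle d\rangle,E)\,\langle d\rangle^{-5}.\tag{3}$$

## IV. y Scaling and the Resonance Region

### A. The ratio of FSI to PWIA

Define

$$Z_L(\zeta)=1+\frac{8\zeta\,(1+\zeta^2+\zeta^4)}{3(1+\zeta^2)(1+\zeta^4)}+\frac{2\zeta^2}{1+\zeta^4},\qquad Z_T(\zeta)=Z_L(\zeta)-\frac{2\zeta(1-\zeta)^2}{3(1+\zeta^4)},$$

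and the density ratios

$$\varrho_L(\nu)=\frac{\sum_{P_{1/2}}|\Psi_f(0)|^2g(E_f-E)}{\int_p(1-m/E_p)\,g(E_p-E)},\qquad \varrho_T(\nu)=\frac{\sum_{S_{1/2}}|\Psi_f(0)|^2g(E_f-E)}{\int_p(1+m/E_p)\,g(E_p-E)}.$$

The sums run over positive-energy states and both spin projections.

**Theorem 1.** *Let V = 0. For i = L, T,*

$$\lim_{q\to\infty}\ \sup_{0\le\nu\le q}\left|\frac{R_i(q,\nu)}{Z_i(\zeta)\,\varrho_i(\nu)\,R^0_i(q,\nu)}-1\right|=0,\qquad\text{and}\qquad\lim_{\nu\to\infty}\varrho_i(\nu)=1 .$$

Both Z_i equal 1 at ζ = 0, exceed 1 for ζ > 0, and equal 4 at ζ = 1. At high excitation, duality with the PWIA therefore holds if and only if ν/q → 1. At ν = q/2 the ratio is already about 2. The limit ϱ_i → 1 is the relativistic form of the familiar duality for wave functions at the origin [13].

Any sequence with q → ∞ has a subsequence on which u is bounded, or E is bounded, or both diverge. It suffices to treat these three cases.

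### B. y-scaling in FSI

We first compare H with the massless operator D = α·**p** + V. The following estimate holds for any b ≥ 0.

**Lemma 1.** *For h in a bounded set of Schwartz functions and E ≥ E₀,*

$$\big\|[h(H-E)-h(D-E)]\langle r\rangle^{-2}\big\|\lesssim\begin{cases}E^{-1},&V=0,\\ E^{-3/4},&\text{Coulomb}.\end{cases}$$

*Proof.* Let K = βS, G = (H−E−z)⁻¹ and G_D = (D−E−z)⁻¹, with 0 < |Im z| ≤ 1. Since β anticommutes with α,

$$U\equiv\{D,K\}+K^2=S^2-ib\,\alpha_r\beta+2\beta SV$$

contains no derivative. The identity 2(E+z)K = U − (H−E−z)K − K(D−E−z) gives

$$G-G_D=-GKG_D=\frac{KG_D+GK-GUG_D}{2(E+z)} .\tag{4}$$

From [x_j, G_D] = −iG_Dα_jG_D we get ‖⟨r⟩²G_D⟨r⟩⁻²‖ ≲ |Im z|⁻³. Also |E+z|⁻¹ ≲ ⟨z⟩/(E|Im z|). For V = 0, the operator (G−G_D)⟨r⟩⁻² is therefore bounded by E⁻¹ times fixed powers of ⟨z⟩ and |Im z|⁻¹.

Now use the Helffer–Sjöstrand formula [14],

$$h(A)=\frac1\pi\int\bar\partial\tilde h(z)\,(A-z)^{-1}d^2z .$$

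For any n, the extension h̃ can be chosen with support in |Im z| ≤ 1 and with $|\bar\partial\tilde h|\lesssim|\mathrm{Im}\,z|^n\langle z\rangle^{-n}$. This proves the first case.

In the Coulomb case we must also bound the 1/r singularity of U. Let D_a = α·**p** − a/r. Cacciafesta and Séré proved [15] that, for 1/2 < s < 1/2 + √(1−a²),

$$\int dt\,\big\|r^{-s}|D_a|^{1/2-s}e^{-itD_a}c\big\|^2\le C\|c\|^2 .$$

Take s = 5/8. By Kato's characterization of smooth operators [16], $\|r^{-5/8}\mathbb 1_{[n,n+1)}(D_a)\|\lesssim\langle n\rangle^{1/8}$. Summing over n with the Cauchy–Schwarz inequality gives

$$\|r^{-5/8}w\|\lesssim E^{1/8}\big(\|w\|+\|(D_a-E)w\|\big).$$

Apply this to χ(r)w. Since H − D_a and D − D_a are bounded near the origin,

$$\|r^{-5/8}G\|+\|r^{-5/8}G_D\|\lesssim E^{1/8}\frac{\langle z\rangle}{|\mathrm{Im}\,z|},\qquad\|r^{-5/8}h(H-E)\|\lesssim E^{1/8}.\tag{5}$$

As r⁻¹ ≤ r^{−5/4} for r ≤ 1, the singular part of GUG_D costs at most a factor E^{1/4}. ∎

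From here until Sec. VI we take V = 0. Applying Lemma 1 with b > 0 and with b = 0 gives

$$R_O-R^0_O=O(1/q)\qquad\text{for bounded }u.\tag{6}$$

### C. The amplitude at large negative y

For large u the response itself is small, and we need errors that are small compared with M(u). Let d(**p**) = ||**p**| − E| be the distance from the energy shell. For σ > 3/2 and n ≥ 2, with d = d(**p**),

$$\int_{d(\mathbf p')\le d/2}|F(\mathbf p')|\,\langle\mathbf p-\mathbf p'\rangle^{-n}d^3p'\lesssim\|\langle d(\cdot)\rangle^\sigma F\|\ \min(\langle d\rangle,E)\,\langle d\rangle^{-n}.\tag{7}$$

To see this, apply the Cauchy–Schwarz inequality and note that |**p**−**p**′| ≥ d/2. The bound with E follows from ∫⟨d(**p**′)⟩^{−2σ}d³p′ ≲ E². For the other bound, integrate first over spheres |**p**′| = const. The part of any sphere within distance ρ of **p** has area at most 4πρ², so each sphere contributes O(⟨d⟩^{2−2n}).

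Call v = θ(**x**)h(H−E)c a *packet* if ‖c‖ ≤ 1 and the scalar functions θ and h lie in bounded sets of Schwartz functions.

**Lemma 2.** *Every packet satisfies $\|\langle d\rangle^{7/4}\hat v\|\lesssim1$ and $|\hat v(\mathbf p)|\lesssim M(d(\mathbf p))$.*

*Proof.* Let s = brχ(r). By Eq. (1), ŝ(k) = −8πb k⁻⁴ up to rapidly decreasing terms. Since S − s is smooth,

$$(\boldsymbol\alpha\cdot\mathbf p-E)v=-\beta sv+v',\tag{8}$$

where v′ is a finite sum of packets multiplied by constant matrices. Consequently

$$\langle d\rangle|\hat v|\lesssim|\hat v|+|\hat s|*|\hat v|+|\hat v'| .\tag{9}$$

The function d is Lipschitz, and ⟨k⟩^σ ŝ is integrable for σ < 1. By Young's inequality, a bound on ‖⟨d⟩^σ v̂‖ for all packets with 0 ≤ σ < 1 implies the same bound with σ + 1. Using σ = 0 and then σ = 3/4 proves the first claim.

Next, suppose |v̂| ≲ ⟨d⟩^{−j} + M(d) for all packets. This is true for j = 0, because ‖v‖₁ ≲ 1. In the convolution in Eq. (9), the region d(**p**′) ≤ d/2 contributes O(⟨d⟩M(d)), by Eq. (7). The rest contributes O(⟨d⟩^{−j} + M(d)), because ŝ is integrable and M(d/2) ≲ M(d). So j may be replaced by j + 1. Five steps give the second claim. ∎

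Let η = e^{1−⟨r⟩} and **k** = **p** − **q**, and define

$$\mathcal A(\mathbf p)=\chi\!\left(\frac{d(\mathbf p)}u\right)\frac{8\pi b}{k^4}\left[O\,\frac{\boldsymbol\alpha\cdot\mathbf k}{k^2}+\beta\,(\boldsymbol\alpha\cdot\mathbf q-E)^{-1}O\right]\psi .\tag{10}$$

The first term is the PWIA. In the second, the quark absorbs the photon first and then scatters from the cusp of the potential at r = 0.

**Lemma 3.** *Let w = f(H−E)c with ‖c‖ ≤ 1, and let v = ηw. As u → ∞, uniformly in c and E,*

$$\langle w|\Phi\rangle=\int_p\hat v^\dagger\mathcal A+o(M(u)).$$

*Proof.* Put φ = Ψ₀/η. Then φ̂ is integrable, $\int_k\hat\varphi=\psi$, and φ̂ obeys Eq. (2). We have exactly

$$\langle w|\Phi\rangle=\int_p\hat v(\mathbf p)^\dagger O\hat\varphi(\mathbf p-\mathbf q).$$

In the region d ≤ u/2, inserting Eq. (2) gives the first term of Eq. (10), with a sharp cutoff. The error is O(M(u)/u), by Eq. (7) with n = 6.

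In the region d > u/2, Lemma 2 gives |v̂| ≲ M(u). We may therefore restrict the integral to |**p**−**q**| ≤ √u, with error o(M(u)). In this ball, solve Eq. (8) for v̂. The term v̂′ and the part d(**p**′) > u/2 of the convolution contribute O(M(u)/u). In the remaining part, replacing **p** by **q** costs O(M(u)/√u), by Eq. (7). Thus

$$\hat v(\mathbf p)=8\pi b\,(\boldsymbol\alpha\cdot\mathbf q-E)^{-1}\beta\int_{p':\,d(\mathbf p')\le u/2}\frac{\hat v(\mathbf p')}{|\mathbf p'-\mathbf q|^{4}}+o(M(u)).$$

Integrating against Oφ̂ gives the second term of Eq. (10), again with a sharp cutoff.

Finally, ‖⟨d⟩^{13/8}v̂‖ restricted to d ≥ u/4 is O(u^{−1/8}). By Eq. (7), changing to the smooth cutoff costs o(M(u)). ∎

### D. High excitation

Let both u and E diverge. Put w₀ = f(D−E)c and v₀ = ηw₀. Lemma 1 gives ‖v−v₀‖ ≲ 1/E, and Lemma 2 also holds for v₀, with S = s = 0. Hölder's inequality then gives

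$$\|\langle d\rangle^{13/8}(\hat v-\hat v_0)\|\lesssim E^{-1/14}.$$

By Eq. (7), we may replace v by v₀ in Lemma 3.

Next, |∇𝒜| ≲ u⁻²(u+k)⁻⁴ and η(0) = 1. So η̂∗𝒜 − 𝒜 obeys the same bound, with the convolution taken in the measure $\int_p$. By Eq. (7) and the rapid decrease of f, replacing v₀ by w₀ costs O(M(u)/u).

Now take the supremum over c and square. The gradient bound also lets us replace g by a delta function. With Λ = (1+α·**p**/|**p**|)/2, we obtain

$$R_O=\int_p\delta(|\mathbf p|-E)\,|\Lambda\mathcal A|^2+o(M(u)^2).\tag{11}$$

The PWIA is the same expression without the second term of Eq. (10). By Eq. (3), the errors are negligible in the ratio.

On the shell, Λ(E − α·**q**) = Λα·**k**. With Q̄² = q² − E², it follows that Λ𝒜 = 8πb k⁻⁴ΛX_Oψ, where

$$X_1=\boldsymbol\alpha\cdot\mathbf k\left(\frac1{k^2}+\frac1{\bar Q^2}\right),\qquad X_{\alpha_i}=\frac{\alpha_i\,\boldsymbol\alpha\cdot\mathbf k}{k^2}-\frac{\boldsymbol\alpha\cdot\mathbf k\,\alpha_i}{\bar Q^2}\quad(i=1,2).\tag{12}$$

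As a check, the two terms of Eq. (10) cancel on the shell for O = E − α·**q**, as current conservation requires.

Each X_Oψ is an eigenvector of β, so Λ contributes a factor 1/2 to its squared norm. Relative to the PWIA, the integrands carry the weights

$$L:\ \left(1+\frac{k^2}{\bar Q^2}\right)^2,\qquad T:\ \left(1+\frac{k^2}{\bar Q^2}\right)^2-\frac{2k_\perp^2}{\bar Q^2}.$$

Up to O(1/q), ζ equals u/(q+E), and we identify the two. The shell measure is E k dk/(4π²q). With t = k²/u², the PWIA weight is therefore proportional to t⁻⁵dt on 1 ≤ t ≤ ζ⁻². The triangle with sides q, E and k gives

$$\frac{k^2}{\bar Q^2}=\zeta t,\qquad\frac{k_\perp^2}{u^2}=\frac{(t-1)(1-\zeta^2t)}{(1+\zeta)^2}.$$

Using $\int_1^{\zeta^{-2}}t^{-n-1}dt=(1-\zeta^{2n})/n$, the averages are

$$\overline{k^2/\bar Q^2}=\frac{4\zeta(1-\zeta^6)}{3(1-\zeta^8)},\qquad\overline{k^4/\bar Q^4}=\frac{2\zeta^2}{1+\zeta^4},\qquad\overline{k_\perp^2/\bar Q^2}=\frac{\zeta(1-\zeta)^2}{3(1+\zeta^4)} .$$

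Hence R_i/R⁰_i = Z_i(ζ) + o(1).

### E. Resonances of fixed mass

Let E be bounded. Then q⁵𝒜(**p**) is bounded and converges locally uniformly to

$$8\pi b\,(-O\alpha_3+\beta\alpha_3O)\psi=-16\pi b\,O\alpha_3\psi,\qquad O=1,\alpha_1,\alpha_2 .$$

The two terms are equal, so the FSI doubles the amplitude. By Lemma 2 the tails of v̂ are uniformly integrable, and Lemma 3 gives

$$q^{10}R_O\to(16\pi b)^2\sum_{E_f>0}g(E_f-E)\,|\Psi_f(0)^\dagger O\alpha_3\psi|^2 .$$

From Eq. (2),

$$q^{10}R^0_O\to(8\pi b)^2\int_pg(E_p-E)\,|\Lambda_mO\alpha_3\psi|^2 .$$

The spinor Oα₃ψ has only lower components for O = 1, and only upper components for O = α₁, α₂. These couple to P₁/₂ and S₁/₂ states, respectively. Summing over spins and angles gives R_i/R⁰_i → 4ϱ_i(ν), uniformly for bounded ν.

Finally, take any ν_n → ∞. Choose q_n ≥ ν_n² so large that |R_i/R⁰_i − 4ϱ_i(ν_n)| ≤ 1/n. By Sec. IV D, the same ratio tends to Z_i(1) = 4. Hence ϱ_i → 1. Together with Eq. (6), this completes the proof of Theorem 1. ∎

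### F. The polarization asymmetry

Let R₃/₂ be the response to O₊ = (α₁+iα₂)/√2, so that A₁ = 1 − 2R₃/₂/R_T. Since O₊ψ = 0, the second term of Eq. (10) vanishes for this vertex. Relative to the transverse PWIA integrand, the first term has weight k⊥²/k². Averaging as above gives, uniformly as u → ∞,

$$A_1=1-\frac{2(1-\zeta)^2(3+4\zeta^2+3\zeta^4)}{15(1+\zeta^2)(1+\zeta^4)\,Z_T(\zeta)}+o(1).\tag{13}$$

This includes bounded E, where O₊α₃ψ = 0 gives A₁ → 1.

At the same large value of u, the scaling curve thus has A₁ → 3/5, while the resonance region has A₁ → 1. Part of this difference is kinematic and is present in the PWIA. The factor Z_T is due to FSI.

## V. Sum Rules and the Onset of Scaling

Equation (4) also gives the coefficient in Eq. (6). Fix u and conjugate the resolvents by e^{iqx₃}. As q → ∞, G_D converges strongly to 𝒢 = P₊(p₃+u−z)⁻¹, by dominated convergence in momentum space. By Eq. (4), so does G. The commutator formula for [x_j, G_D] extends the convergence of G_D to the weighted vectors that occur in Eq. (4).

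Put φ = OΨ₀, B = βbr and U_b = 2mbr + b²r² − ibα_rβ. Subtracting Eq. (4) with b = 0 gives

$$2q\,\langle\Phi|G-G|_{b=0}|\Phi\rangle\to\langle\phi|B\mathcal G+\mathcal GB-\mathcal GU_b\mathcal G|\phi\rangle .$$

The bounds in the proof of Lemma 1 let us take this limit under the Helffer–Sjöstrand integral. Writing g as a Fourier integral, we find

$$c_O(u)\equiv\lim_{q\to\infty}q\,(R_O-R_O^0)=\frac1{4\pi}\int dt\,e^{-\epsilon^2t^2/4-iut}\,C_O(t),$$

$$C_O(t)=\langle\phi|\{B,P_+e^{-ip_3t}\}|\phi\rangle-i\int_0^tds\,\langle P_+\phi|e^{-ip_3(t-s)}U_b\,e^{-ip_3s}|P_+\phi\rangle .$$

The function C_O and its derivative grow at most polynomially, so c_O is integrable, with integral C_O(0)/2. Since {β, P₊} = β, we have C_O(0) = ⟨φ|B|φ⟩. This yields the sum rules

$$\int c_L\,du=\frac b2\langle\beta r\rangle_0,\qquad\int c_T\,du=-b\,\langle\beta r\rangle_0,\tag{14}$$

where ⟨ ⟩₀ is the ground state expectation value.

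The right-hand sides do not vanish. From {β, H} = 2S we get E₀⟨β⟩₀ = ⟨S⟩₀, and hence E₀ > m. The virial theorem, ⟨α·**p**⟩₀ = b⟨βr⟩₀, then gives

$$b\langle\beta r\rangle_0=\tfrac12\left(E_0-m\langle\beta\rangle_0\right)>0 .$$

The PWIA approaches its scaling limit with O(1/q) corrections, because Ψ₀ has finite ⟨p²⟩₀. So for the linear potential, the conjecture of Ref. [6] holds in the sense that both responses approach a common limit within O(1/q). Their 1/q coefficients, however, are different.

## VI. Model Dependence

We now include the Coulomb potential. Let γ = √(1−a²), and let H₀ be H with b = 0. The response

$$R^C_O=\|f(H_0-E)\Phi\|^2$$

describes the same initial state, but the struck quark is unconfined and feels only V.

**Theorem 2.** *Let V be a Coulomb potential as in Sec. II, and let i = L, T.*

*(a) For each δ > 0 and large q, uniformly for δq ≤ ν ≤ q,*

$$|R_i-R_i^C|\le C_\delta\,q^{-1/4}R^0_i .$$

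*(b) Let I be a bounded interval of positive final energies that contains an S₁/₂ level and overlaps (m, ∞) in a set of positive length. The ratio of the unsmeared strength in I to the PWIA strength in I is asymptotic to C q^{2−2γ}, with 0 < C < ∞.*

Near the origin, the j = 1/2 eigenfunctions have the form

$$\Psi_f=r^{\gamma-1}(1+i\tau\alpha_r)\xi_f+O(r^\gamma),\qquad\tau=\frac a{1+\gamma}.\tag{15}$$

Here ξ_f is a nonzero constant spinor, with β = +1 for S₁/₂ and β = −1 for P₁/₂. All other eigenfunctions start with a higher power of r. Equation (1) gives

$$\hat\Psi_0=\frac{4\pi\Gamma(\gamma+1)}{k^{\gamma+2}}\left[\cos\frac{\pi\gamma}2+\frac a\gamma\sin\frac{\pi\gamma}2\,\frac{\boldsymbol\alpha\cdot\mathbf k}{k}\right]\xi_0+O(k^{-\gamma-3}).\tag{16}$$

*Proof of (a).* In the bracket of Eq. (16), the first coefficient is at most a/2 and the second is at least a. A spinor Y with upper and lower parts Y± satisfies |ΛY|² ≥ (|Y₊|−|Y₋|)²/2. The part of the shell with k ≍ u has area ≳ u² when ν ≥ δq. Hence R⁰ ≳ ⟨u⟩^{−2γ−2}.

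For bounded u, the claim now follows from Lemma 1, applied to H and H₀.

For large u, split Φ into Φ_in = χ(ur)Φ and Φ_out = Φ − Φ_in. Let 𝒞_j be the class of functions e^{iqx₃}φ, with φ vanishing for r < 1/(4u) and

$$|\partial^\mu\varphi|\le C_{\mu n}\,(ur)^{-j}\,r^{\gamma-1-|\mu|}\langle r\rangle^{-n}\quad\text{for all }\mu,n .$$

Then Φ_out ∈ 𝒞₀. The operator T = (H²−q²)/(q²−E²) acts on φ as

$$\frac{2q(p_3+\alpha_3V)+H^2}{u(q+E)},$$

so it maps 𝒞_j into 𝒞_{j+1}. Define T₀ in the same way from H₀. The difference H² − H₀² is a multiplication operator that is bounded near the origin and grows polynomially. Hence T − T₀ maps 𝒞_j into q⁻¹𝒞_{j+1}.

Any Y ∈ 𝒞₃, and also Y = Φ_in, satisfies

$$\|\langle r\rangle^2Y\|\lesssim u^{-\gamma-1/2},\qquad\|r^{5/8}Y\|\lesssim u^{-\gamma-9/8}.$$

Now set

$$f_1(\lambda)=-\frac{f(\lambda)\,\chi(|\lambda|/u)}{\left[(1-\lambda/u)\left(1+\lambda/(q+E)\right)\right]^{3}},\qquad f_2(\lambda)=f(\lambda)\,[1-\chi(|\lambda|/u)] .$$

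The function f₁ is bounded in Schwartz space, and every seminorm of f₂ falls faster than any power of u. The spectral theorem gives

$$f(H-E)\Phi=f(H-E)\Phi_{\rm in}+f_1(H-E)T^3\Phi_{\rm out}+f_2(H-E)\Phi_{\rm out},$$

and likewise for H₀ with T₀.

By Eq. (5), both vectors f(H−E)Φ and f(H₀−E)Φ have norm O(q^{1/8}u^{−γ−9/8}). By Lemma 1 and the bound on T − T₀, their difference has norm O(q^{−3/4}u^{−γ−1/2}). Therefore

$$|R-R^C|\lesssim q^{-5/8}u^{-2\gamma-13/8}\le q^{-1/4}u^{-2\gamma-2}.\qquad∎$$

*Proof of (b).* The interval contains finitely many levels. By Eq. (15), each amplitude ⟨Ψ_f|Φ⟩ multiplied by q^{2γ+1} has a finite limit, which is zero unless j = 1/2.

For an S₁/₂ level, the leading transition densities are

$$(1+\tau^2)\,r^{2\gamma-2}\,\xi_f^\dagger\xi_0\quad(O=1),\qquad-2\tau\,r^{2\gamma-3}\,\xi_f^\dagger(\mathbf e_i\times\mathbf x)\cdot\boldsymbol\Sigma\,\xi_0\quad(O=\alpha_i).$$

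By Eq. (1), the limits for the allowed spin projections have moduli

$$\frac{8\pi\Gamma(2\gamma)\sin\pi\gamma}{1+\gamma}\,|\xi_f||\xi_0|,\qquad\frac{8\pi\tau\,\Gamma(2\gamma+1)\,|\cos\pi\gamma|}{2\gamma-1}\,|\xi_f||\xi_0| .$$

Both are nonzero, so the exact strength is asymptotic to a positive multiple of q^{−4γ−2}.

The angular average of |Λ_mY|² is (|Y|² + mY†βY/E_p)/2, which is positive for Y ≠ 0. By Eq. (16), the PWIA strength is therefore asymptotic to a positive multiple of q^{−2γ−4}. ∎

For the static and running potentials of Ref. [6], the exponent 2 − 2γ is 0.059 and 0.025, respectively. The divergence is slow, but it rules out an asymptotic finite-energy sum rule equating the resonances with the PWIA.

## VII. Summary and Outlook

For the linear potential, Theorem 1 gives the ratio of the exact response to the PWIA at all spacelike kinematics with large q. The agreement of the two scaling curves, seen numerically in Ref. [8], is its endpoint ζ = 0. Away from that endpoint, the FSI contributes at the same order as the quark's high-momentum tail. Adding one rescattering term to the quark amplitude restores duality at high excitation, as Eq. (11) shows.

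With a Coulomb potential, confinement drops out of the final state for ν ≥ δq, provided the Coulomb distortion is kept. At fixed resonance mass, the PWIA has the wrong power of q.

For the Coulomb potentials, we have not treated the range 1 ≪ ν ≪ q, and we have no closed form analogous to Z_L and Z_T. All statements concern a one-body model with an infinitely heavy spectator and no particle production. Within that model, agreement of the scaling curves does not justify extracting their large-x tail from resonances of fixed mass.
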